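\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor,mdframed}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\Reduce}{\textnormal{\textsc{Reduce}}}
\newcommand{\Encode}{\textnormal{\textsc{Encode}}}
\newcommand{\Insert}{\textnormal{\textsc{Insert}}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Proof of Fast, Space-Optimal Streaming Clustering}
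\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohen-Addad, Wang, Woodruff, and Zhou showed that a $(1+\eps)$-strong coreset for Euclidean $(k,z)$-clustering of $n$ points in $[\Delta]^d$ can be computed in one pass, with $\tO\big(\frac{dk}{\min(\eps^4,\eps^{2+z})}\big)$ words of space and $d\log(k)\cdot\polylog(\log(n\Delta))$ amortized update time. We give a short proof of this theorem, with update time $\O(d\log k)$ for every stream length.

The algorithm shrinks a block of points by pairing nearby points and flipping a coin for each pair. It shortens a long stream by a single sampling step, based on one random projection and $k$ counters. It computes no constant-factor clustering and calls no offline coreset construction. Apart from textbook facts, the only result we import is the existence of terminal embeddings, which is used once, in the analysis.
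\end{abstract}

\section{Introduction}
A \emph{streaming algorithm} reads its input once and retains only a small summary. It is judged by the memory that it needs and by the time that it spends on each item. For clustering, both quantities have recently been brought down to nearly their offline values, by a long argument. This paper gives a short one.

\paragraph{Clustering and data streams.}
Points $x_1,\ldots,x_n$ of the grid $[\Delta]^d$ arrive one at a time and form a multiset $X$. The $(k,z)$-clustering cost of a set $C\subset\R^d$ of at most $k$ centers is
\[\cost(X,C)=\sum_{x\in X}\dist(x,C)^z.\]
This is the $k$-median objective when $z=1$ and the $k$-means objective when $z=2$. We wish to maintain a \emph{strong coreset}: a small weighted set whose cost agrees with that of $X$, up to a factor $1\pm\eps$, for every $C$.

\paragraph{Streaming algorithms and coresets.}
Offline, $\tO(k/\min(\eps^4,\eps^{2+z}))$ points suffice~\cite{CSS21}; see \cite{CLSS22,HHLX26} for refinements and lower bounds. Merge-and-reduce~\cite{BS80,HM04} carries any such construction over to streams at the expense of a $\polylog(n)$ factor. Cohen-Addad, Woodruff, and Zhou~\cite{CWZ23} lowered this factor to $\polylog(\log n)$ by first shortening the stream with online sensitivity sampling. Cohen-Addad, Wang, Woodruff, and Zhou~\cite{CWWZ25} removed it by storing points as low-precision offsets from a common set of centers. Wang, Woodruff, Xie, and Zhou~\cite{WWXZ26} have since developed this space bound into a general framework, which also builds on online sensitivities and offline coresets.

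\paragraph{Update time.}
The main theorem of \cite{CWWZ25}, their Theorem~1.1, combines the space bound with amortized update time $d\log(k)\cdot\polylog(\log(n\Delta))$. Most of its proof concerns the \emph{sensitivity} $\max_C\dist(x,C)^z/\cost(X,C)$ of a point $x$. Sensitivities are compared with their analogues for medoids, and these are estimated twice: within a constant factor by local search and constrained swaps, and within a factor $n^{\alpha}$ by a shallow quadtree. The argument has more than twenty lemmas and theorems, and it imports results on offline coresets, online sampling, and fast seeding. We know of no other proof of the combined bound. This leads to the following question.
\begin{quote}
Can the same space and update time be obtained without accurate sensitivities, and without ever computing a good clustering?
\end{quote}

\subsection{Our Contributions}
We show that they can, using the steps in Figure~\ref{fig:outline}.

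\begin{figure}[!htb]
\begin{mdframed}
\begin{enumerate}
\item Sample each point according to its distance from one of $k$ anchors and the number of points that this anchor has received. Replace the anchors when these distances exceed a budget.
\item Run merge-and-reduce on the sample. To reduce a block, pair up nearby points and move weight within each pair in a random direction.
\item Store the surviving points as truncated offsets from greedily chosen anchors.
\end{enumerate}
\end{mdframed}
\caption{Outline of the algorithm. A short stream needs only the second step.}
\label{fig:outline}
\end{figure}

\begin{mdframed}[backgroundcolor=lightgray!40,hidealllines=true]
\begin{theorem}[Fast and space-optimal clustering]
\label{thm:main}
Fix $z$, and let $\eps\in(0,1)$. For insertion-only streams of $n$ points from $[\Delta]^d$, there is a one-pass algorithm with $\tO\big(\frac{dk}{\min(\eps^4,\eps^{2+z})}\big)$ words of space and $\O(d\log k)$ amortized update time that holds a $(1+\eps)$-strong coreset of the current prefix at all times, except with probability $\frac{\eps}{kd\log(nd\Delta)}$.
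\end{theorem}
\end{mdframed}

This implies Theorem~1.1 of \cite{CWWZ25} and removes its $\polylog(\log(n\Delta))$ factor. As in that paper, the coreset is held in encoded form and may consist of rounded copies of input points. We do not treat their separate results on subspace embeddings.

The proof consists of eight short lemmas; Figure~\ref{fig:compare} shows what they replace. The time analysis of \cite{CWWZ25} regards the work done on the sampled streams as a lower-order term, which presumes that $n$ is large compared with the other parameters. In that range our update time is $\O(d+\log k)$ and Section~\ref{sec:pairs} can be skipped. That section serves only to cover the remaining values of $n$.

\begin{figure}[!htb]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
Task & \cite{CWWZ25} & This work\\\hline\hline
Reducing a block & offline coresets (cited) & pairs and coin flips\\\hline
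Centers for the encoding & constant-factor clustering & greedy threshold rule\\\hline
Sampling probabilities & two medoid sensitivity estimators & a distance and a counter\\\hline
Length of the sample & online sensitivity bounds (cited) & cluster doubling\\\hline
Speed & quadtree and fast seeding & projection and sorting\\\hline
\end{tabular}
\caption{Ingredients of the two proofs.}
\label{fig:compare}
\end{figure}

\subsection{Technical Overview}
We keep the architecture of the earlier work. Sampling ahead of merge-and-reduce is due to \cite{CWZ23}. Sampling crudely in order to gain speed, and encoding all levels against one set of centers, are due to \cite{CWWZ25}; rounded offsets appear earlier in \cite{CWZ23,ZTHH24}. The simplification lies in how these steps are carried out.

\paragraph{Polynomial losses are free.}
Let $M=kd\log(nd\Delta)/\eps$. The space depends only polylogarithmically on the length of the sampled stream and on the quality of the centers used for encoding. Both may therefore be off by a factor $\poly(M)$. A greedy rule for weighted $k$-center~\cite{Ple87} finds centers of this quality, which we call anchors. Projection to a line, familiar from nearest neighbor search~\cite{Kle97} and clustering~\cite{CHH23}, finds a sufficiently near anchor in time $\O(d+\log k)$.

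\paragraph{One filter, run in phases.}
We freeze the anchors for a phase and sample with the classical upper bound on sensitivity, namely relative cost plus inverse cluster size~\cite{LS10,FL11}. We never need this bound to be close to the true sensitivity, because its sum over a phase is small by construction. It remains to count the phases. A phase can end only if the optimal cost grows or some optimal cluster doubles in size, so there are $\poly(M)$ of them. Doubling arguments of this kind appear in \cite{LV17,CWZ23}. Within a phase the coins are independent, so no martingale analysis is needed.

\paragraph{Reducing by pairs.}
In a block of $B\gg k$ points, half of the points pay at most $2\OPT/B$ in an optimal solution. By pigeonhole there are many disjoint pairs of nearby points, and they can be found without knowing that solution. Moving weight at random within each pair deletes a constant fraction of the block, and the error is a sum with independent signs. This step can run directly on encoded points, which matters because a decoded block need not fit in memory.

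Halving by a randomly signed matching comes from discrepancy theory~\cite{MWW93,Phi13}; see \cite{KL19} for discrepancy in streaming coresets. Our transfer of weight resembles dependent rounding~\cite{Sri01}, and unbiased summaries that preserve mass are also used in \cite{HHLX26}. Discarding the effect of distant centers follows \cite{FL11,CSS21}, and the use of terminal embeddings follows \cite{BBC19,HV20}. The coreset size that results is that of \cite{CSS21}.

\paragraph{Short streams.}
If $n\le\poly(M)$, then factors of $\log n$ disappear into the $\tO$ notation, and neither filtering nor encoding is required. We only have to find the pairs quickly. We do so by sorting random projections in Z-order, a device from nearest neighbor search~\cite{Cha02,TYSK10}.

\subsection{Preliminaries}
Logarithms are binary, $\|\cdot\|$ is the Euclidean norm, and $\tO(f)=f\cdot\polylog(f)$. The exponent $z$ is a fixed positive integer on which all constants may depend. We set
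\[q=\max(4,z+2),\qquad \Lambda=\log(nd\Delta),\qquad M=kd\Lambda/\eps,\]
so that $\min(\eps^4,\eps^{2+z})=\eps^q$. As in \cite{CWWZ25}, we have $\Delta\le\poly(n)$, the stream is fixed in advance, $n$ is known, and a word holds $\Theta(\Lambda)$ bits. Arithmetic and bit operations on words take unit time, as does drawing a random integer. Amortized time is total time divided by $n$. We take $k\ge2$, since a coreset for two centers also serves for one. We take $k,1/\eps\le n$, since otherwise the whole input can be stored.

The first $t$ points of the stream form $X_t$. A \emph{weighted set} $P$ is a multiset of points of $[\Delta]^d$ with positive integer weights $w(\cdot)$, and $|P|$ is its number of elements. The letter $C$ always denotes a nonempty set of at most $k$ centers. We write $\cost(P,C)=\sum_{x\in P}w(x)\dist(x,C)^z$ and $\OPT(P)=\min_C\cost(P,C)$.

\begin{definition}[Coreset]
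A weighted set $S$ is a $(1+\eps)$-strong coreset of $P$ if $|\cost(S,C)-\cost(P,C)|\le\eps\cost(P,C)$ for all $C\subset\R^d$. We write $S\approx_\gamma P$ if $e^{-\gamma}\cost(P,C)\le\cost(S,C)\le e^{\gamma}\cost(P,C)$ for all $C\subset\R^d$.
\end{definition}

The parameters $\gamma$ add under composition, and $S\approx_{\eps/2}P$ makes $S$ a $(1+\eps)$-strong coreset of $P$.

The \emph{price} of a pair of weighted points is $\pi(x,y)=\min(w(x),w(y))\,\|x-y\|^z$. Its square is an integer, so prices can be compared exactly and a nonzero price is at least $1$. The triangle inequality gives the following.

\begin{fact}
\label{fact:price}
If $x$ and $y$ have a common nearest center in $C$, then
\[\pi(x,y)\le2^z\max\big(w(x)\dist(x,C)^z,\ w(y)\dist(y,C)^z\big).\]
\end{fact}

Both of our union bounds over center sets use the standard lifting of balls to halfspaces.

\begin{fact}
\label{fact:count}
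Fix $y_1,\ldots,y_m\in\R^D$ and $\rho_1,\ldots,\rho_m\ge0$. As $C\subset\R^D$ and $t\ge0$ vary, the set $\{i:\dist(y_i,C)\le t\rho_i\}$ takes at most $(m+1)^{k(D+2)}$ values.
\end{fact}
\begin{proof}
The condition $\|y_i-c\|^2\le t^2\rho_i^2$ is a linear inequality in $(c,\|c\|^2,t^2)\in\R^{D+2}$, and $m$ halfspaces in $\R^{D+2}$ have at most $(m+1)^{D+2}$ membership patterns. The set for $C$ is a union of $k$ such patterns.
\end{proof}

We import the following two statements.

\begin{theorem}[Terminal embedding~\cite{NN19}]
\label{thm:terminal}
For every finite nonempty $Y\subset\R^d$ and $\eta\in(0,1)$, there is a map $\varphi:\R^d\to\R^D$ with $D=\O(\eta^{-2}\log(2|Y|))$ such that $\|y-c\|\le\|\varphi(y)-\varphi(c)\|\le(1+\eta)\|y-c\|$ for all $y\in Y$ and $c\in\R^d$.
\end{theorem}

\begin{theorem}[Hoeffding and Bernstein inequalities]
Let $Z$ be a sum of independent random variables $Z_i$. If each $Z_i$ lies in an interval of length $b_i$, then $\Pr[|Z-\mathbb{E}Z|>t]\le2\exp(-2t^2/\sum_ib_i^2)$. If each $Z_i\in\{0,1\}$, then $\Pr[|Z-\mathbb{E}Z|>t]\le2\exp(-t^2/(2\mathbb{E}Z+t))$.
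\end{theorem}

\section{Clustering in Small Space}
This section builds a summary for a stream of at most $N$ weighted points, with space polylogarithmic in $N$. We describe the reduction step, then the encoding, and then combine them.

\subsection{Coreset Construction by Pairing}
Let $(x_1,y_1),\ldots,(x_m,y_m)$ be disjoint pairs in a weighted set $P$, ordered so that $w_i:=w(x_i)\le w(y_i)$. For $\sigma\in\{\pm1\}^m$, form $P_\sigma$ by adding $\sigma_iw_i$ to the weight of $x_i$, subtracting it from the weight of $y_i$, and deleting points of weight zero. No weight becomes negative, and $x_i$ is deleted whenever $\sigma_i=-1$. We first bound the error for random signs.

\begin{lemma}
\label{lem:signs}
Let $1/\eta\ge2$ be an integer and $\delta\in(0,\frac12]$. Suppose that every pair has price at most $\tau$ and that $m\ge k\eta^{-q}\log^2(m/\delta)$. For uniformly random $\sigma$, with probability at least $1-\delta$, all $C$ satisfy
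\[|\cost(P_\sigma,C)-\cost(P,C)|\le\O(\eta)\cdot(\cost(P,C)+m\tau).\]
\end{lemma}
\begin{proof}
If $\tau=0$, then paired points coincide and there is no error. Otherwise put $\rho_i=(\tau/w_i)^{1/z}\ge\|x_i-y_i\|$. For a given $C$, let
\[u_i=\dist(x_i,C)/\rho_i,\qquad v_i=\dist(y_i,C)/\rho_i,\qquad V=\sum_{i=1}^m(1+u_i)^z.\]
Then $|u_i-v_i|\le1$, $V\ge m$, and $\tau V\le2^z(\cost(P,C)+m\tau)$. Moreover,
\begin{equation}
\label{eq:error}
\cost(P_\sigma,C)-\cost(P,C)=\tau\sum_{i=1}^m\sigma_i(u_i^z-v_i^z).
\end{equation}
We show that the last sum is $\O(\eta V)$ in absolute value.

First cap the distances, setting $u_i'=\min(u_i,1/\eta)$ and $v_i'=\min(v_i,1/\eta)$. The function $t^z-\min(t,1/\eta)^z$ has slope between $0$ and $z\eta t^z$. So capping changes $u_i^z-v_i^z$ by at most $z\eta(1+u_i)^z$.

Next round them. Let $\varphi$ be the embedding of Theorem~\ref{thm:terminal} for the paired points. Define $\bar u_i$ by rounding $\dist(\varphi(x_i),\varphi(C))/\rho_i$ up to a multiple of $\eta$ and capping at $1/\eta$, and define $\bar v_i$ likewise from $y_i$. Then
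\[0\le\bar u_i-u_i'\le\eta(1+u_i')\le2,\]
and the same holds for $\bar v_i$ and $v_i'$. In particular $|\bar u_i-\bar v_i|\le3$. By the mean value theorem, $f_i:=\bar u_i^z-\bar v_i^z$ satisfies
\[|f_i-(u_i^z-v_i^z)|=\O(\eta)(1+u_i)^z,\qquad f_i^2=\O\big((1+u_i')^{2z-2}\big)=\O(\eta^{4-q})(1+u_i)^z.\]
The last step uses $1\le1+u_i'\le2/\eta$ and $q-4=\max(0,z-2)$. Hence the sum in \eqref{eq:error} is within $\O(\eta V)$ of $\langle\sigma,f\rangle$, and $\|f\|^2=\O(\eta^{4-q}V)$.

The vector $f$ is determined by comparing $\dist(\varphi(x_i),\varphi(C))$ and $\dist(\varphi(y_i),\varphi(C))$ with the radii $j\eta\rho_i$, for $i\in[m]$ and $0\le j\le\eta^{-2}$. These are $\poly(m)$ comparisons. By Fact~\ref{fact:count}, $f$ ranges over a family $F$, independent of $\sigma$, with
\[\ln(2|F|/\delta)=\O\big(k\eta^{-2}\log^2(m/\delta)\big)=\O(\eta^{q-2}m).\]
By Hoeffding's inequality and a union bound, with probability at least $1-\delta$ every $f\in F$ has $|\langle\sigma,f\rangle|\le\|f\|\sqrt{2\ln(2|F|/\delta)}$. For the vector that belongs to $C$, this is $\O(\eta\sqrt{mV})=\O(\eta V)$.
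\end{proof}

Algorithm~\ref{alg:reduce} turns this into a reduction step. To \emph{truncate} an integer is to keep its sign and its $\ell$ leading binary digits and to zero the other digits. The relative error is at most $2^{1-\ell}$.

\begin{algorithm}[!htb]
\caption{$\Reduce(P)$, for a weighted set $P$ of $B$ points}
\label{alg:reduce}
\begin{algorithmic}[1]
\State Choose $m=B/8$ disjoint pairs in $P$
\State Draw $\sigma\in\{\pm1\}^m$ uniformly, and negate it if fewer than half of its entries are $-1$
\State \Return $P_\sigma$ with all weights truncated
\end{algorithmic}
\end{algorithm}

A pair is \emph{$\alpha$-good} if its price is at most $\alpha\OPT(P)/B$. The \emph{greedy rule} for the first line repeatedly takes a pair of least price among the unpaired points. For the analysis, fix an optimal solution $C^*$ for $P$ and call $x$ \emph{cheap} if $w(x)\dist(x,C^*)^z\le2\OPT(P)/B$. At least $B/2$ points are cheap.

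\begin{lemma}
\label{lem:reduce}
Let $\alpha\ge1$, $\gamma,\delta\in(0,\frac12]$, and $2^{-\ell}\le\gamma/8$. Let $B=\Theta\big(k(\alpha/\gamma)^q\log^2\frac{k\alpha}{\gamma\delta}\big)$ be a multiple of $16$, with a sufficiently large constant. Then $\Reduce(P)$ has at most $\frac{15}{16}B$ points. If its pairs are $\alpha$-good, then $\Reduce(P)\approx_\gamma P$ with probability at least $1-\delta$. The greedy rule always gives $2^{z+1}$-good pairs.
\end{lemma}
\begin{proof}
At least $m/2=B/16$ points are deleted. By \eqref{eq:error}, negating $\sigma$ preserves the absolute error. Apply Lemma~\ref{lem:signs} with $\tau=\alpha\OPT(P)/B$, so that $m\tau\le\alpha\cost(P,C)$. For a suitable $\eta=\Theta(\gamma/\alpha)$ the relative error is at most $\gamma/4$, and our choice of $B$ meets the condition on $m$. Truncation also has relative error at most $\gamma/4$. Each of the two steps thus changes costs by a factor within $e^{\pm\gamma/2}$.

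Before each greedy choice, more than $B/4\ge k$ cheap points are unpaired. Two of them share a nearest center in $C^*$, and Fact~\ref{fact:price} applies.
\end{proof}

\subsection{Efficient Encoding from Greedy Anchors}
The next lemma supplies the only clustering that we ever compute.

\begin{lemma}
\label{lem:anchors}
Let $S$ be a nonempty weighted set of total weight at most $n^2$. In time $\poly(|S|,M)$ one can find a set $A\subseteq S$ of at most $k$ anchors and an integer $U$ with
\[\cost(S,A)\le U\le2^{z+1}|S|\OPT(S).\]
The workspace is $\O(dk)$ words and $\O(\log|S|)$ bits per point.
\end{lemma}
\begin{proof}
Given a threshold $\tau$, start with $A=\emptyset$ and scan $S$ from heaviest to lightest. Add $x$ to $A$ if $A$ is empty or $w(x)\dist(x,A)^z>\tau$. The scan fails when $|A|$ reaches $k+1$. Try $\tau=0,1,2,4,\ldots$ until a scan succeeds, which takes $\O(\Lambda)$ trials, and set $U=|S|\tau$. Then $\cost(S,A)\le U$. Only $A$ and the scanning order have to be stored.

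If $\tau\ge1$, the preceding scan found $k+1$ points whose pairwise prices are at least $\tau/2$; for $\tau=1$ this holds because the prices are nonzero. Two of these points share an optimal center, so $\tau/2\le2^z\OPT(S)$ by Fact~\ref{fact:price}.
\end{proof}

The procedure $\Encode(S)$ computes these anchors and stores them exactly. For each $x\in S$ it finds the nearest anchor $a$, truncates every coordinate of $x-a$, and stores the result with the index of $a$. The point $x'$ so represented lies coordinatewise between $a$ and $x$, hence in $[\Delta]^d$. Since $\|x-x'\|\le2^{1-\ell}\dist(x,A)$, we have
\begin{equation}
\label{eq:move}
\Big(\sum_{x\in S}w(x)\|x-x'\|^z\Big)^{1/z}=\O(2^{-\ell}|S|)\cdot\OPT(S)^{1/z}.
\end{equation}
A truncated integer occupies $\ell+\O(\log\Lambda)$ bits. If $S$ is already encoded, we keep the old anchors until the call ends and convert one point at a time.

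\subsection{Merge-and-Reduce in the Streaming Model}
The summary $S$ is a union of initially empty levels $S_0,S_1,\ldots$, maintained by Algorithm~\ref{alg:insert}. It accepts at most $N$ points, where $2\le N\le n$, whose weights are powers of two no larger than $n$. We set
\[H=\lceil\log_{16/15}N\rceil,\qquad\gamma=\frac{\eps}{8H},\qquad\delta=\frac1{4NM},\qquad\ell=\Theta(\log(N/\eps)),\]
with a sufficiently large constant in $\ell$. We take $B$ from Lemma~\ref{lem:reduce}, with the value of $\alpha$ that the pairing rule provides. A call $\Reduce(P)$ \emph{succeeds} if $\Reduce(P)\approx_\gamma P$.

\begin{algorithm}[!htb]
\caption{$\Insert(x,W)$}
\label{alg:insert}
\begin{algorithmic}[1]
\State Add $x$ to $S_0$ with weight $W$, and set $h\gets0$
\While{$|S_h|\ge B$}
\State Remove a set $P$ of $B$ points from $S_h$, add $\Reduce(P)$ to $S_{h+1}$, and set $h\gets h+1$
\EndWhile
\State $\Encode(S)$ \Comment{omitted for short streams}
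\end{algorithmic}
\end{algorithm}

Two potentials let us account for reduction and rounding together.

\begin{lemma}
\label{lem:summary}
Let $Y$ be the weighted set inserted so far.
\begin{enumerate}
\item[(a)] With or without $\Encode$, there are at most $16N/B\le N$ calls to $\Reduce$, and $|S|\le B(H+1)$. If all calls succeed, then $S\approx_{\eps/4}Y$ after every insertion.
\item[(b)] With $\Encode$ and the greedy rule, the space is $\O(dk\Lambda)+dk\eps^{-q}\polylog(NM)$ bits. Both $|S|$ and the time per insertion are at most $M^{\O(1)}$, with an exponent independent of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every call deletes at least $B/16$ points, which bounds the number of calls. At most $(15/16)^hN$ points ever enter level $h$, so no level above $H$ is used. Between insertions each level has fewer than $B$ points.

Fix $C$ and let $\Phi_\pm=\sum_he^{\pm\gamma h}\cost(S_h,C)$. Adding a point to $S_0$ raises $\Phi_+$, $\Phi_-$, and $\cost(Y,C)$ by the same amount. A successful call to $\Reduce$ cannot raise $\Phi_-$ or lower $\Phi_+$.

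For $\Encode$, observe that $\Phi_\pm^{1/z}$ is a weighted $L_z$ norm of the distances $\dist(x,C)$, with weights within a factor $2$ of $w(x)$. In particular $\OPT(S)\le2\Phi_\pm$. By Minkowski's inequality and \eqref{eq:move}, one call changes $\Phi_\pm^{1/z}$ by at most $\O(2^{-\ell}N)\Phi_\pm^{1/z}$. By the choice of $\ell$, it changes $\Phi_\pm$ by a factor within $e^{\pm\eps/(8N)}$.

There are at most $N$ such calls, so $\Phi_-\le e^{\eps/8}\cost(Y,C)$ and $\Phi_+\ge e^{-\eps/8}\cost(Y,C)$. The claim follows from $e^{-\gamma H}\Phi_+\le\cost(S,C)\le e^{\gamma H}\Phi_-$ and $\gamma H=\eps/8$.

(b) We have $|S|\le B(H+1)\le k\eps^{-q}\polylog(NM)$, which is $M^{\O(1)}$ because $\log N\le\Lambda$. The time is polynomial in $|S|$ and $M$. The anchors and the newest point take $\O(dk)$ words. Every other point takes $\O(d\log(NM))$ bits, including its weight. $\Reduce$ records its pairs and signs in $\O(\log B)$ bits per point, decodes two points at a time, and truncates each new weight at once. The workspace of $\Encode$ is bounded by Lemma~\ref{lem:anchors}.
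\end{proof}

\section{Fast \texorpdfstring{$(k,z)$}{(k,z)}-Clustering}
We now turn to the update time. Section~\ref{sec:pairs} handles short streams by making $\Reduce$ fast. Section~\ref{sec:filter} handles long streams by passing only $M^{\O(1)}$ points to the summary. Section~\ref{sec:main} completes the proof.

\subsection{Fast Pairing for Short Streams}
\label{sec:pairs}
The \emph{Z-order} sorts vectors of nonnegative integers by the number formed by interleaving the bits of their coordinates. When $s$ is a power of two, each cell $\prod_i[j_is,(j_i+1)s)$ of the grid of side $s$ is an interval of this order. Two vectors can be compared in time linear in their dimension, by finding the coordinate with the highest differing bit~\cite{Cha02}.

\begin{lemma}
\label{lem:pairs}
Let $P$ consist of $B\ge10^4k\log(2n/\delta)$ points whose weights are powers of two no larger than $n$. Using $\O(Bd\log k)$ time and $\O(Bd)$ words, one can find $B/8$ disjoint pairs, each joining points of equal weight, that are all $\O(\log^{2z}k)$-good with probability at least $1-\delta$.
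\end{lemma}
\begin{proof}
Cut each weight class into groups of $100k$ points. At most $100k\log(2n)\le B/100$ points are left over, so the groups contain at least $0.49B$ cheap points. Choose $L=\O(\log k)$ with $(100k)^2(13/16)^L\le0.01$.

Independently for each group, apply a map $x\mapsto Gx+\theta$. Here $G$ is the identity if $d\le L$, and a uniformly random $L\times d$ sign matrix otherwise. The coordinates of $\theta$ are independent uniform integers in $[\Gamma,2\Gamma)$, where $\Gamma=\poly(nd\Delta)$ is a power of two exceeding $d\Delta$ and the side length $s$ below. Sort the images in Z-order, and pair the first point with the second, the third with the fourth, and so on. From all groups together, return the $B/8$ pairs of least price, found by linear-time selection. The images have at most $d$ coordinates, so the time and space are as claimed.

Consider a group of weight $w$. Its cheap points lie within $r=(2\OPT(P)/(Bw))^{1/z}$ of $C^*$. Let $s$ be the least power of two with $s\ge\max(1,200Lr)$. Let $\mathcal E$ be the event that $\|Gu\|_\infty\ge\|u\|/L$ for every difference $u$ of two points in the group. This is certain if $G$ is the identity. For a random sign vector $g$ we have $\mathbb E\langle g,u\rangle^2=\|u\|^2$ and $\mathbb E\langle g,u\rangle^4\le3\|u\|^4$, so the Paley--Zygmund inequality gives $\Pr[|\langle g,u\rangle|\ge\|u\|/2]\ge3/16$. Hence $\Pr[\mathcal E]\ge0.99$. On $\mathcal E$, two points mapped to the same cell of side $s$ are within distance $L(s-1)\le400L^2r$. They form an $\alpha$-good pair for $\alpha=2(400L^2)^z$.

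For each center of $C^*$ that serves a cheap point of the group, fix one such point as its representative. A cheap point differs from its representative by a vector $u$ with $\|u\|\le2r$. The shift puts them in different cells with probability at most $\mathbb E\|Gu\|_1/s\le2Lr/s\le0.01$. So with probability at least $0.98$, the event $\mathcal E$ holds and the point lies in the cell of a representative. These cells are at most $k$ intervals of the order, so all but $2k$ of the points in them are paired within their own cell.

Summing over the at most $B/(100k)$ groups, the expected number of $\alpha$-good pairs is at least $\frac12(0.98\cdot0.49B-0.02B)\ge0.23B$. The groups are independent and each contributes at most $50k$ pairs. By Hoeffding's inequality, there are fewer than $B/8$ good pairs with probability at most $2e^{-B/(1250k)}\le\delta$.
\end{proof}

\subsection{Filtering of Long Streams}
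\label{sec:filter}
We first show how to find a nearby anchor. A projection that keeps the anchors apart from one another works for all query points at once.

\begin{lemma}
\label{lem:near}
Let $A\subseteq[\Delta]^d$ with $1\le|A|\le k$, and let $\kappa=5k^2d^2$. In time $M^{\O(1)}$ and with probability at least $1-n^{-3}$, one can build a structure of $\O(dk)$ words that maps every $x\in[\Delta]^d$, in time $\O(d+\log k)$, to an anchor $a(x)$ with $\|x-a(x)\|_1\le\kappa\dist(x,A)$.
\end{lemma}
\begin{proof}
Draw $g$ uniformly from $[k^2]^d$, and accept it if $|\langle g,a-b\rangle|\ge\frac12\|a-b\|_\infty$ for all distinct $a,b\in A$. For one pair, fix all of $g$ except a coordinate in which $a-b$ has largest magnitude. At most one value of that coordinate violates the condition. So $g$ is accepted with probability at least $\frac12$, and $\lceil3\log n\rceil$ trials suffice.

Sort the anchors by $\langle g,\cdot\rangle$. Given $x$, find by binary search an anchor $b=a(x)$ that minimizes $|\langle g,x-b\rangle|$. If $a$ is the anchor nearest to $x$, then
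\[\|a-b\|_\infty\le2|\langle g,a-b\rangle|\le4|\langle g,x-a\rangle|\le4k^2\|x-a\|_1.\]
Therefore $\|x-b\|_1\le(1+4k^2d)\|x-a\|_1\le\kappa\|x-a\|$.
\end{proof}

Algorithm~\ref{alg:filter} is the filter. It has an integer parameter $\lambda\ge1$, and it reads $0/0$ as $0$. It measures distances in the $L_1$ norm only so that they are integers. During a phase it keeps its own copy of $A$, which is unaffected by changes to $S$.

\begin{algorithm}[!htb]
\caption{Fast $(k,z)$-clustering on a long stream}
\label{alg:filter}
\begin{algorithmic}[1]
\State $\Insert(x_1,1)$
\While{the stream has not ended} \Comment{one phase}
\State Compute $(A,U)$ from $S$ by Lemma~\ref{lem:anchors}, and build $a(\cdot)$ by Lemma~\ref{lem:near}
\State $T\gets2(3\kappa)^zU$, \ $R\gets0$, \ $n_a\gets0$ for all $a\in A$
\For{each arriving point $x$}
\State $r_x\gets\|x-a(x)\|_1$, \ $R\gets R+r_x^z$, \ $n_{a(x)}\gets n_{a(x)}+1$
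\If{$R>T$}
\State $W_x\gets1$, \ $\Insert(x,1)$, and end the phase
\Else
\State $p_x\gets\min\big(1,\lambda(r_x^z/T+1/n_{a(x)})\big)$
\State $W_x\gets$ the largest power of two that is at most $1/p_x$
\State With probability $1/W_x$, $\Insert(x,W_x)$
\EndIf
\EndFor
\EndWhile
\end{algorithmic}
\end{algorithm}

We next analyze a single phase, by the range-space method of \cite{FL11}. This step assumes nothing about the quality of $A$.

\begin{lemma}
\label{lem:phase}
Condition on the execution up to the point where $a(\cdot)$ and $T$ are set. With probability at least $1-n^{-3}$, the phase inserts $\O(\lambda M)$ points, and every initial segment $Q$ of the phase, with weighted sample $\widehat Q$, satisfies
\[|\cost(\widehat Q,C)-\cost(Q,C)|\le\O(M/\sqrt\lambda)\cdot(T+\cost(Q,C))\qquad\text{for all }C.\]
\end{lemma}
\begin{proof}
The conditioning fixes the points of the phase and all $W_x$. So the indicators $\xi_x$ of insertion are independent, with means $1/W_x$. Apart from the point that ends the phase, the terms $r_x^z/T$ sum to at most $1$, and each anchor contributes a harmonic sum. Hence
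\[\sum_x1/W_x\le1+2\lambda\big(1+k(1+\ln n)\big)=\O(\lambda M).\]

Only the points of $Q'=\{x\in Q:W_x>1\}$ cause error. Let $x\in Q'$ be the $j$-th point assigned to its anchor $a$. Each of these first $j$ points $y$ has $\dist(a,C)\le r_y+\dist(y,C)$. Summing $z$-th powers gives $j\dist(a,C)^z\le2^z(T+\cost(Q,C))$. As $\dist(x,C)\le r_x+\dist(a,C)$, we obtain
\[\dist(x,C)^z\le4^z\Big(\frac{r_x^z}T+\frac1j\Big)(T+\cost(Q,C)).\]
Since $1<W_x\le1/p_x$, it follows that $W_x\dist(x,C)^z\le t^*:=4^z(T+\cost(Q,C))/\lambda$. Writing $I_t=\{x\in Q':W_x\dist(x,C)^z>t\}$, we have
\[\cost(\widehat Q,C)-\cost(Q,C)=\int_0^{t^*}\sum_{x\in I_t}\Big(\xi_x-\frac1{W_x}\Big)\,dt.\]
Apply Fact~\ref{fact:count} with radii $W_x^{-1/z}$. As $Q$, $C$, and $t$ vary, there are at most $n(n+1)^{k(d+2)}=e^{\O(M)}$ sets $I_t$. By Bernstein's inequality, with probability at least $1-n^{-3}$, the sum of $\xi_x-1/W_x$ has absolute value $\O(M\sqrt\lambda)$ over each of these sets and over the whole phase. Both claims follow.
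\end{proof}

A phase ends only after its points have cost much more than the entire past, with respect to $A$. This cannot happen often, however the anchors are chosen.

\begin{lemma}
\label{lem:doubling}
Let $1\le t_1<\cdots<t_J\le n$. Suppose that for each $j<J$ there is a set $A_j$ of at most $k$ centers with $\cost(X_{t_{j+1}}\setminus X_{t_j},A_j)>3^z\cost(X_{t_j},A_j)$. Then $J=\O(k\Lambda^2)$.
\end{lemma}
\begin{proof}
The values $\OPT(X_{t_j})$ are nondecreasing and at most $n(d\Delta)^z$. By Fact~\ref{fact:price}, each is zero or at least $2^{-z}$. So the indices split into $\O(\Lambda)$ runs, in each of which the last value is at most twice the first. Fix a run, let $C^*$ be optimal for its last prefix, and cluster the points by their nearest center in $C^*$.

Let $j$ and $j+1$ belong to the run, and put $Q=X_{t_{j+1}}\setminus X_{t_j}$. Suppose that no cluster has more points in $Q$ than in $X_{t_j}$. Then each $x\in Q$ can be given its own partner $y\in X_{t_j}$ in the same cluster, and $\dist(x,A_j)\le\dist(x,C^*)+\dist(y,C^*)+\dist(y,A_j)$. Summing $z$-th powers,
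\[\cost(Q,A_j)\le3^{z-1}\big(\cost(X_{t_{j+1}},C^*)+\cost(X_{t_j},A_j)\big)\le3^z\cost(X_{t_j},A_j),\]
because $\cost(X_{t_{j+1}},C^*)\le2\OPT(X_{t_j})$. This contradicts the hypothesis. So at every step of the run some cluster grows from a size $s$ to at least $2s+1$, and the run has at most $k\log(n+1)$ steps.
\end{proof}

\subsection{The Complete Algorithm}
\label{sec:main}
It remains to choose the parameters and combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be a sufficiently large constant. We distinguish the cases $n<M^c$ and $n\ge M^c$. In both we show that the space is
\begin{equation}
\label{eq:bits}
\O(dk\Lambda)+dk\eps^{-q}\polylog(M)\quad\text{bits}.
\end{equation}
This is $\tO(dk\eps^{-q})$ words, because $\log M=\log(kd/\eps)+\log\Lambda$ and $\polylog(\Lambda)=\O(\Lambda)$.

\medskip\noindent\textbf{Short streams: $n<M^c$.}
Insert every point with weight $1$ into the summary with $N=n$. Omit $\Encode$, and choose the pairs by Lemma~\ref{lem:pairs}, so that $\alpha=\O(\log^{2z}k)$. Since only equal weights are paired, all weights remain powers of two and sum to at most $n$. Since $\delta\le1/n$, the block size $B$ is large enough for that lemma.

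Each call to $\Reduce$ fails with probability at most $2\delta$. By Lemma~\ref{lem:summary}(a), we have $S\approx_{\eps/4}X_t$ at all times $t$, except with probability $2n\delta\le1/M$. There are at most $16n/B$ calls, each taking time $\O(Bd\log k)$, so the total time is $\O(nd\log k)$. The space is $\O(dBH\Lambda)$ bits. As $n<M^c$ and $\Delta\le\poly(n)$, we have $\Lambda=\O(\log M)$, which gives \eqref{eq:bits}.

\medskip\noindent\textbf{Long streams: $n\ge M^c$.}
Run Algorithm~\ref{alg:filter}, with $\Encode$ and the greedy rule. By Lemmas~\ref{lem:anchors} and~\ref{lem:summary}(b), there is $\beta=M^{\O(1)}$, $\beta\ge1$, such that every phase starts with $T\le\beta\OPT(S)$, whatever the value of $N\le n$. Let $J=\O(k\Lambda^2)$ be the bound of Lemma~\ref{lem:doubling}. With sufficiently large constants, set
\[\lambda=\Theta\big((JM\beta/\eps)^2\big),\qquad N=\Theta(J\lambda M).\]
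Then $N=M^{\O(1)}$ with an exponent independent of $c$, so $N\le n$. The algorithm gives up if it would make more than $N$ insertions, or if Lemma~\ref{lem:near} finds no projection.

Each completed phase inserts a point, so there are at most $N$ phases. All insertions and phase setups together take time $N\cdot M^{\O(1)}\le M^c\le n$. The remaining work is $\O(d+\log k)$ per point. The filter uses $\O(dk)$ words, so Lemma~\ref{lem:summary}(b) gives \eqref{eq:bits}.

Every call to $\Reduce$ and every phase uses fresh randomness. Hence, except with probability $N\delta+2N/n^3\le1/M$, all calls succeed and all phases satisfy Lemmas~\ref{lem:near} and~\ref{lem:phase}. On this event we prove by induction on $t$ that the algorithm processes $x_t$ without giving up, and that afterwards $S\approx_{\eps/2}X_t$. The case $t=1$ is clear.

Let $t>1$, and let the phases up to the one containing $x_t$ be set up at times $1=t_1<\cdots<t_i<t$, with anchors $A_j$ and budgets $T_j$. By induction, the summary at time $t_j$ gives every cost of $X_{t_j}$ within a factor $2$. Therefore
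\[(3\kappa)^z\cost(X_{t_j},A_j)\le T_j\le2\beta\OPT(X_{t_j})\le2\beta\OPT(X_t).\]
Each phase $j<i$ ended with $R>T_j$, and $r_x\le\kappa\dist(x,A_j)$ throughout it. So $\cost(X_{t_{j+1}}\setminus X_{t_j},A_j)>T_j/\kappa^z\ge3^z\cost(X_{t_j},A_j)$, and Lemma~\ref{lem:doubling} gives $i\le J$.

By Lemma~\ref{lem:phase}, the weighted set $Y$ sampled up to time $t$ has at most $1+J\cdot\O(\lambda M)\le N$ points, so the algorithm does not give up. Summing the errors of the phases, we get for all $C$ that
\[|\cost(Y,C)-\cost(X_t,C)|\le J\cdot\O(M/\sqrt\lambda)\cdot(2\beta+1)\cost(X_t,C)\le\frac\eps8\cost(X_t,C).\]
Thus $Y\approx_{\eps/4}X_t$. Lemma~\ref{lem:summary}(a) gives $S\approx_{\eps/4}Y$, and so $S\approx_{\eps/2}X_t$.
\end{proof}

\end{document}
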